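\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\bb}{\mathbf b}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\ve}{\varepsilon}

\title{Sharp adaptive estimation in multiplicative regression:\\ exact constants on isotropic and anisotropic H\"older classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
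We study the estimation of a regression function at a point under multiplicative uniform noise. The adaptive rate on isotropic H\"older classes was found by Chichignoud, for functions bounded away from zero and smoothness below a known bound. We find the exact asymptotic constant, for every smoothness and dimension, on both isotropic and anisotropic scales, and we remove these two assumptions. The constant is the value of a one-sided optimal recovery problem, which we solve when the smoothness indices are at most one. It is attained by an estimator that selects among piecewise polynomial fits by testing.
\end{abstract}

\section{Introduction}

We observe pairs $(X_i,Y_i)$ that satisfy
\begin{equation}\label{model}
Y_i=f(X_i)\,U_i,\qquad i=1,\dots,n,
\end{equation}
where $f:[0,1]^d\to[0,\infty)$ is unknown and the $U_i$ are independent and uniform on $[0,1]$. The aim is to estimate $f(y)$ at a fixed point $y\in(0,1)^d$ under the loss $|\cdot|^q$, $q\ge1$. We consider two designs.
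\begin{itemize}
\item[(G)] The number $n^{1/d}$ is an integer and the $X_i$ form the grid $\{n^{-1/d},2n^{-1/d},\dots,1\}^d$.
\item[(R)] The $X_i$ are independent, uniform on $[0,1]^d$, and independent of the noise.
\end{itemize}

\paragraph{Motivation.}
The density of $Y_i$ jumps at $f(X_i)$, which makes \eqref{model} a basic example of an irregular, or frontier, model. Chichignoud \cite{Chi} studied it with design (G) on isotropic H\"older classes. He showed that the minimax rate is $\varphi_n(\beta)=n^{-\beta/(\beta+d)}$. His main theorem is that, for $\beta\in(0,b]$ with $b$ known, the optimal adaptive rate is
\begin{equation}\label{chirate}
\phi_n(\beta)=\Big(\frac{\rho_n(\beta)}n\Big)^{\frac\beta{\beta+d}},\qquad \rho_n(\beta)=1+\ln\frac{\varphi_n(\beta)}{\varphi_n(b)} .
\end{equation}
The result holds up to constants and assumes $f\ge A>0$.

Later work has also been about rates. Jirak, Meister and Rei\ss{} \cite{JMR} obtained adaptive pointwise and $L_q$ rates for $d=1$ with an unknown one-sided noise distribution. Selk, Tillier and Marigliano \cite{STM} gave uniform rates in several dimensions for a given isotropic smoothness. Anisotropic pointwise adaptation is understood, up to constants, in Gaussian noise \cite{Klu,GL}, and there is a result for locally constant M-estimators \cite{CL}. Irregular noise appears among the open problems on anisotropic adaptation listed by Lepski \cite{Lep15}.

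Exact adaptive constants at a point are known in regular models, through the work of Lepski and Spokoiny \cite{LS}, Tsybakov \cite{Tsy}, Klemel\"a and Tsybakov \cite{KT} and Butucea \cite{But}. For frontiers, an exact non-adaptive constant is known under monotonicity \cite{KST}. We know of no earlier exact adaptive constant under irregular noise, and of no earlier optimal adaptive rate on anisotropic classes under such noise.

\paragraph{Adaptive estimation.}
In the setting of \cite{Chi}, with the condition $f\ge A$ dropped, we construct an estimator $\hat f^*$ that does not depend on the parameters $\beta,L,M$ of the class and satisfies
\begin{equation}\label{iso}
\lim_{n\to\infty}\phi_n^{-q}(\beta)\sup_{f\in\HH(\beta,L,M)}\E_f|\hat f^*-f(y)|^q=\Big[\kappa(\beta,L)\,(qM)^{\frac\beta{\beta+d}}\Big]^q,\qquad 0<\beta<b .
\end{equation}
Here $\kappa(\beta,L)$ is the largest gap at the origin between a H\"older function and a polynomial that lies above it, when the volume between the graphs is at most one. No rate-adaptive estimator has a smaller constant at any $(\beta,L,M)$. At $\beta=b$ our estimator attains the rate $\varphi_n(b)$.

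This is a special case of Theorems \ref{th:lower} and \ref{th:upper}. They cover anisotropic classes as well, and they allow $b=\infty$, so that no bound on the smoothness is needed. On an anisotropic scale the constant is a maximum over the sets of directions in which $f$ might be smoother than it is. The maximum can be attained at a proper subset of the directions.

\paragraph{Method.}
Under anisotropy one must compare fits on windows that are not nested. For linear estimators this is done by convolving kernels \cite{GL}, a device that is not available for estimators based on extremes. We use instead an unbiased estimate of a truncated $L_1$ distance between $f$ and a given fit. It shows that the selected fit is close to $f$ on most of each relevant window, and a randomized Richardson extrapolation carries this information to the point $y$. A second test, which looks for an empty region under the fit, gives the exact constant.

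Several ideas come from earlier work. The comparison of estimators goes back to Lepski \cite{Lep90}, and selection by tests is developed in Birg\'e \cite{Bir}. The link with optimal recovery is due to Donoho \cite{Don} and, for adaptation, to \cite{KT}. Our extremal problem is a one-sided analogue of the between-class modulus of Cai and Low \cite{CaL}. Unbiased estimation in boundary models was used for linear functionals by Rei\ss{} and Selk \cite{RS}.

\medskip
Section \ref{s:classes} defines the classes and the constant. Section \ref{s:main} contains the estimator and the main results, and Section \ref{s:explicit} gives explicit constants. The upper and lower bounds are proved in Sections \ref{s:upper} and \ref{s:lower}. The analytic lemmas are proved in the Appendix.

\section{H\"older classes and the extremal problem}\label{s:classes}

Fix a partition of $\{1,\dots,d\}$ into \emph{blocks}. A single block gives the isotropic scale, and $d$ singletons give the fully anisotropic scale. All smoothness vectors $\beta,\gamma$ and all vectors $L$ lie in $(0,\infty)^d$ and are constant on each block $I$; we write $\beta_I$, $L_I$ for their values there. For $S\subset\{1,\dots,d\}$ let $E_S$ be the corresponding coordinate subspace and $x_S$ the projection of $x$ on it. A box is a product of intervals, and $|B|$ is its volume. Put
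\[
|v|_\beta=\sum_{j=1}^d|v_j|^{\beta_j},\qquad
\theta(\beta)=\Big(1+\sum_{j=1}^d\frac1{\beta_j}\Big)^{-1},\qquad
\omega_n(\beta)=\Big(\frac{\ln n}n\Big)^{\theta(\beta)} .
\]

\begin{definition}\label{def:class}
For a box $B$, let $\Sigma_B(\beta,L)$ be the set of continuous $F:B\to\R$ with the following property. For every $x\in B$ and every block $I$ there is a polynomial $T_{x,I}$ on $E_I$, of degree less than $\beta_I$, such that
\begin{equation}\label{taylor}
|F(x+v)-T_{x,I}(v)|\le L_I|v|_\beta\qquad\text{for all }v\in E_I\text{ with }x+v\in B .
\end{equation}
We write $\Sigma(\beta,L)$ when $B=\R^d$. Let $\|f\|_\beta=\sum_p\|\partial^pf\|_\infty$, the sum being over the multi-indices $p$ that are supported in some block $I$ and satisfy $|p|<\beta_I$. The class $\HH(\beta,L,M)$ consists of the functions $f\ge0$ on $[0,1]^d$ that have these derivatives, satisfy \eqref{taylor} with their Taylor polynomials, and have $\|f\|_\beta\le M$.
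\end{definition}

We use two subclasses:
\[
\HH_\sigma(\beta,L,M)=\{f\in\HH(\beta,L,M):f(y)\le\sigma\},\qquad
\HH(\beta,L,M,A)=\{f\in\HH(\beta,L,M):f\ge A\}.
\]
With one block, the second is exactly the class of \cite{Chi}. The maximal risk of an estimator $\tilde f$ of $f(y)$ over a class $\mathbb F$ is $R_{n,q}[\tilde f,\mathbb F]=\sup_{f\in\mathbb F}\E_f|\tilde f-f(y)|^q$.

\paragraph{The scale.}
Fix $b\in\{1,2,\dots\}\cup\{\infty\}$ and put $\bb=(b,\dots,b)$. Let $\cB$ be the set of smoothness vectors with $\max_j\beta_j\le b$. In design (G) we also require
\begin{equation}\label{resolve}
\beta_j>d\,\theta(\beta),\qquad j=1,\dots,d .
\end{equation}
This says that the optimal window is wider than the grid step. It always holds for isotropic classes; see also Remark \ref{rem:grid}.

\begin{definition}\label{def:kappa}
Let $S$ be a nonempty union of blocks. A pair $(F,G)$ of continuous functions on $\R^d$ is \emph{$S$-feasible} if
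\[
F\in\Sigma(\beta,L),\qquad G\text{ is a polynomial in }x_S,\qquad G\ge F,\qquad \int_{\R^d}(G-F)\le1 .
\]
The coefficients of $G$ may depend on the other variables. Let $\kappa_S(\beta,L)$ be the supremum of $G(0)-F(0)$ over the $S$-feasible pairs, and put
\begin{align}
\tau_S(\beta)&=\sup\{\theta(\gamma)-\theta(\beta):\ \gamma\in\cB,\ \gamma_j\le\beta_j\text{ for all }j\notin S\},\notag\\
C^*(\beta,L,\sigma)&=\max_S\ \kappa_S(\beta,L)\,\big(q\,\sigma\,\tau_S(\beta)\big)^{\theta(\beta)} .\label{cstar}
\end{align}
\end{definition}

Proposition \ref{prop:explicit} shows that $0<\kappa_S<\infty$. Hence $C^*$ is finite, and it is positive unless $\beta=\bb$. For $c>0$, the dilation
\begin{equation}\label{dilation}
F\mapsto cF\big(c^{-1/\beta_1}x_1,\dots,c^{-1/\beta_d}x_d\big)
\end{equation}
preserves $\Sigma(\beta,L)$ and multiplies integrals by $c^{1/\theta(\beta)}$. So if the bound $1$ on the integral is replaced by $t\ge0$, the supremum becomes $\kappa_St^{\theta(\beta)}$.

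\section{Sharp adaptive estimation}\label{s:main}

We first state the lower bound. It applies to every estimator that adapts to the scale, even with a sub-polynomial loss.

\begin{definition}
An estimator $\tilde f=\tilde f_n$ is \emph{nearly adaptive} if, for all $\gamma\in\cB$, all $L$ and all $M>A>0$,
\[
R_{n,q}[\tilde f,\HH(\gamma,L,M,A)]\le n^{-q\theta(\gamma)+o(1)} .
\]
\end{definition}

\begin{theorem}\label{th:lower}
Let $\tilde f$ be nearly adaptive. For all $\beta\in\cB$, all $L$ and all $0<A<\sigma\le M$,
\[
\liminf_{n\to\infty}\ \omega_n^{-q}(\beta)\,R_{n,q}\big[\tilde f,\HH_\sigma(\beta,L,M)\cap\HH(\beta,L,M,A)\big]\ge C^*(\beta,L,\sigma)^q .
\]
\end{theorem}

Thus an estimator that beats $C^*$ on one class loses a power of $n$ on another, at least along a subsequence.

\paragraph{Construction of the estimator.}
We take $n$ large, and put
\[
\ell=\lceil\ln\ln n\rceil,\quad \Lambda=\ln^2n,\quad
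k=\begin{cases}b,&b<\infty,\\ \lceil\sqrt{\ln\ell}\,\rceil,&b=\infty,\end{cases}\quad K=dk,\quad m=4dK^2 .
\]
Both $2^K$ and $m$ are $\ell^{o(1)}$. Let $s_n=n^{-1/d}$ in design (G) and $s_n=n^{-2}$ in design (R). Fix a closed cube $V\subset(0,1)^d$ centred at $y$. The \emph{$m$-pieces} of a box are the $m^d$ congruent boxes obtained by cutting each side into $m$ equal parts.

We split the sample in two. In design (R), $\cI_1$ is the set of indices divisible by $\ell$. In design (G), it is the set of $i$ for which the first coordinate of $n^{1/d}X_i$ is divisible by $\ell$. The other indices form $\cI_2$. Put
\[
\mu_1(B)=\E\,\#\{i\in\cI_1:X_i\in B\},\qquad \mu(B)=\E\,\#\{i\in\cI_2:X_i\in B\}.
\]
Uniformly over boxes $B\subset[0,1]^d$ with sides at least $s_n\ln n$, we have $\mu_1(B)\sim n|B|/\ell$ and $\mu(B)\sim n|B|$. Also $\mu(B)\le2^dn|B|$ whenever the sides are at least $s_n$.

\medskip\noindent\emph{First step: pilot estimators.}
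For a smoothness vector $\gamma$ put $\varphi_\gamma=n^{-\theta(\gamma)}$ and $\eta_j(\gamma)=\varphi_\gamma^{1/\gamma_j}$, so that $n\varphi_\gamma\prod_j\eta_j(\gamma)=1$. The set $\Gamma_n$ of \emph{candidates} consists of the $\gamma$ such that, for all $j$,
\[
1/\gamma_j\in\{1/k+i/\ln n:\ i=0,1,\dots\},\qquad 1/\gamma_j\le\ell,\qquad \eta_j(\gamma)\ge\Lambda s_n .
\]
For every candidate, $\eta_j(\gamma)\le n^{-1/(k(1+d\ell))}$, which is smaller than any power of $1/\ln n$.

Tile $\R^d$ by half-open \emph{cells} with sides $\eta_j(\gamma)$, one of them centred at $y$. On each cell that meets $V$, let $p_\gamma$ be a polynomial $P$ of total degree at most $K$ that minimizes
\begin{equation}\label{crit}
\max_Q\Big|\max_{i\in\cI_1,\,X_i\in Q}\big(Y_i-P(X_i)\big)\Big|
\end{equation}
up to $1/n$, where $Q$ runs over the $m$-pieces of the cell. To be definite, take the first such $P$ in an enumeration of the polynomials with rational coefficients. If some piece contains no $X_i$ with $i\in\cI_1$, put $p_\gamma=0$ on the cell. Finally, put
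\[
p_\gamma^\pm=p_\gamma\pm\Lambda\varphi_\gamma,\qquad \bar p_\gamma=(p_\gamma+\ell^5\varphi_\gamma)_+ .
\]

\medskip\noindent\emph{Second step: tests.}
Write $\Delta^\nu_v$ for the $\nu$th difference with step $v$. A candidate $\gamma$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $Y_i\le p_\gamma^+(X_i)$ for all $i\in\cI_2$ with $X_i\in V$;
\item[(A2)] $|\Delta^\nu_{te_j}p_\gamma(x)|\le\Lambda^2(|t|^{\gamma_j\wedge\nu}+\varphi_\gamma)$ for all $j\le d$, all $1\le\nu\le k+1$ and all $x,\,x+\nu te_j\in V$.
\end{itemize}

A \emph{window} is a box $W\subset V$ centred at $y$ whose sides are powers of $2$ and are at least $s_n\ln n$. A \emph{level} is a power of $2$ in $[1/n,1]$. For a window $W$ and a level $a$, put $\zeta(x,z)=\min(1,|z-p_\gamma(x)|/a)$ and
\begin{align*}
D(\gamma,W,a)&=\frac1{\mu(W)}\int_W\zeta(x,f(x))\,d\mu(x),\\
\hat D(\gamma,W,a)&=\frac1{\mu(W)}\sum_{i\in\cI_2,\,X_i\in W}\big[\zeta(X_i,Y_i)+Y_i\,\partial_z\zeta(X_i,Y_i)\big],
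\end{align*}
with $\partial_z\zeta=0$ at the corners of $\zeta$. Two kinds of tests may refute a candidate.

\emph{Distance test.} The candidate $\gamma$ is \emph{refuted at height $a$} if $a\ge\ell^7\varphi_\gamma$ is a level and some window $W$ satisfies
\[
a\mu(W)\ge\ell^5\ln(a/\varphi_\gamma)\qquad\text{and}\qquad\hat D(\gamma,W,a)>2/\ell .
\]

\emph{Emptiness test.} For $\gamma'\in\Gamma_n$ let $W_{\gamma'}$ be the box centred at $y$ with sides $\eta_j(\gamma')\ln n$. The candidate $\gamma$ is \emph{refuted at height $\Lambda\varphi_{\gamma'}$} if no $i\in\cI_2$ satisfies both $X_i\in W_{\gamma'}$ and $\bar p_{\gamma'}(X_i)<Y_i<p_\gamma^-(X_i)$, while
\begin{equation}\label{area}
\mathcal A(\gamma,\gamma'):=\int_{W_{\gamma'}}\frac{(p_\gamma^--\bar p_{\gamma'})_+}{p_\gamma^+}\,d\mu>q\ln_+\frac{\varphi_{\gamma'}}{\varphi_\gamma}+\ell^2 .
\end{equation}
The integrand is zero where its numerator vanishes.

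\medskip\noindent\emph{Third step: selection.}
If $\gamma$ is admissible, let $J(\gamma)$ be the maximum of $\ell^7\varphi_\gamma$ and of all the heights at which $\gamma$ is refuted. Otherwise let $J(\gamma)=\infty$. Let $\hat\gamma$ minimize $J$ over $\Gamma_n$, with ties broken in a fixed order. Let $\hat f$ be the point of $[0,\ln n]$ nearest to $p_{\hat\gamma}(y)$.

If $b=\infty$, put $\hat f^*=\hat f$. If $b<\infty$, let $\check p$ be the pilot for $\gamma=\bb$ computed from the whole sample, and let $\hat f^*$ be the point of $[\hat f-\Lambda\varphi_\bb,\hat f+\Lambda\varphi_\bb]$ nearest to $\check p(y)$.

\begin{theorem}\label{th:upper}
For all $\beta\in\cB$, all $L$ and all $0<\sigma\le M$,
\[
\lim_{n\to\infty}\ \omega_n^{-q}(\beta)\,R_{n,q}\big[\hat f^*,\HH_\sigma(\beta,L,M)\big]=C^*(\beta,L,\sigma)^q .
\]
Moreover, $\E_f\big(f(y)-\hat f^*\big)_+^q=o(\omega_n^q(\beta))$ uniformly over $\HH(\beta,L,M)$. If $b<\infty$, then also
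\[
R_{n,q}[\hat f^*,\HH(\bb,L,M)]=O\big(n^{-q\theta(\bb)}\big).
\]
\end{theorem}

\begin{remark}
The choice $\sigma=M$ gives the whole class. With one block and $b<\infty$ there is only one set $S$, and $\rho_n(\beta)\sim\tau_S(\beta)\ln n$ for $\beta<b$. This gives \eqref{iso}, and by Theorem \ref{th:lower} the limit is the same on the classes of \cite{Chi}. The second assertion of Theorem \ref{th:upper} shows that the leading term of the risk comes only from overestimation.
\end{remark}

\begin{remark}\label{rem:grid}
A condition like \eqref{resolve} is needed on the grid. For infinitely many $n$, the coordinate $y_j$ is at distance at least $s_n/4$ from all grid coordinates. A bump in $x_j$ of height $cs_n^{\beta_j}$ is then invisible. If $\beta_j<d\theta(\beta)$, this height is much larger than $\omega_n(\beta)$, and no estimator attains that rate. We do not treat the case of equality in \eqref{resolve}. In design (R) there is no restriction.
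\end{remark}

\begin{remark}
Unlike \cite{JMR}, we use the exact law of the noise, and we do not treat $L_p$ losses. On the class $\beta=\bb$, where there is no logarithm, we obtain only the rate. The powers of $\ell$ were chosen to keep the proofs short, and the estimator is not tuned for practical sample sizes.
\end{remark}

\section{Explicit constants}\label{s:explicit}

\begin{proposition}\label{prop:explicit}
\begin{itemize}
\item[(i)] For all $\beta$, $L$ and $S$ we have $0<\kappa_S(\beta,L)<\infty$.
\item[(ii)] If $\max_j\beta_j\le1$, then
\[
\kappa_S(\beta,L)=\bigg[\Gamma\Big(2+\sum_{j=1}^d\frac1{\beta_j}\Big)\prod_{j=1}^d\frac{L_j^{1/\beta_j}}{2\,\Gamma(1+1/\beta_j)}\ \prod_{j\notin S}2^{1/\beta_j}\bigg]^{\theta(\beta)} .
\]
\item[(iii)] If $d=1$ and $\beta=2$, then $\kappa(2,L)=(9L/16)^{1/3}$.
\end{itemize}
\end{proposition}

For example, if $d=\beta=1$ and $b=\infty$, then the optimal adaptive error on $\HH(1,L,M)$ is asymptotically $\sqrt{qLM\ln n/(2n)}$. In case (iii) the least favourable smooth function is not flat: it is $G(x)=-Lx^2/3$.

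\paragraph{The price of anisotropy.}
Take design (R), $d=2$, $b=\infty$, $\beta_1=\beta_2=\beta\le1$ and $L_1=L_2$. This class belongs to both the isotropic and the anisotropic scale. On the latter,
\[
\tau_{\{1,2\}}=\frac2{\beta+2},\qquad \tau_{\{1\}}=\tau_{\{2\}}=\frac\beta{(\beta+1)(\beta+2)} .
\]
By (ii), the ratio of the anisotropic constant to the isotropic one is
\[
\max\Big(1,\ \frac{\beta\,2^{1/\beta-1}}{\beta+1}\Big)^{\beta/(\beta+2)} .
\]
So not knowing that $f$ is isotropic costs nothing for $1/3\le\beta\le1$, and it strictly increases the constant for $\beta<1/3$.

\section{Proofs of the upper bounds}\label{s:upper}

Fix $\beta\in\cB$, $L$, $M$ and $\sigma$, and write $\theta=\theta(\beta)$, $\omega=\omega_n(\beta)$. Throughout, $n$ is large and all bounds are uniform over $f\in\HH_\sigma(\beta,L,M)$. The constants $C,c>0$ do not depend on $n$ or $f$.

Let $\gamma_*$ be the candidate with $1/\gamma_{*j}\in[1/\beta_j,1/\beta_j+1/\ln n)$. It exists for large $n$; in design (G) this uses \eqref{resolve}. We write $p_*,\varphi_*,\eta_*,W_*$ for the objects attached to it. Then
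\begin{equation}\label{oracle}
\varphi_*\asymp n^{-\theta},\qquad \eta_{*j}\asymp n^{-\theta/\beta_j},\qquad \eta_{*j}^{\beta_j}\le\varphi_*,\qquad \ell^9\varphi_*=o(\omega).
\end{equation}
We often use that the numbers of candidates, windows and levels are bounded by a fixed power of $\ln n$, while $e^{-\ell^2}$ is smaller than any power of $1/\ln n$.

\paragraph{Auxiliary lemma.}
Let $\cP_\beta$ be the space of polynomials whose degree in each block $I$ is less than $\beta_I$. Adding such a polynomial preserves $\Sigma_B(\beta,L)$. For large $n$ their total degree is at most $K$.

\begin{lemma}\label{lem:approx}
Let $B$ be a box with sides $h_1,\dots,h_d$, and let $K\ge1$ be any integer.
\begin{itemize}
\item[(i)] If $P$ has total degree at most $K$, then $\sup_B|P|\le2\max_Q\inf_Q|P|$, where $Q$ runs over the $4dK^2$-pieces of $B$.
\item[(ii)] If $F\in\Sigma_B(\beta,L)$, there is $P\in\cP_\beta$ with $\sup_B|F-P|\le C\max_jh_j^{\beta_j}$. Consequently, for an integer $m_\beta$ that depends only on $\beta$, and with $Q$ running over the $m_\beta$-pieces of $B$,
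\[
\sup_B|F|\le2\max_Q\inf_Q|F|+3C\max_jh_j^{\beta_j}.
\]
\item[(iii)] Let $F_n\in\Sigma_{[-R_n,R_n]^d}(\beta,L)$ with $R_n\to\infty$. There are $P_n\in\cP_\beta$ such that a subsequence of $F_n-P_n$ converges locally uniformly to an element of $\Sigma(\beta,L)$. If the $F_n$ are uniformly bounded on $[-1,1]^d$, one may take $P_n=0$.
\item[(iv)] There are numbers $c_0,\dots,c_K$ with $\sum_i|c_i|\le9$ such that, for every $v\in\R^d$, the operator
\[
\cR_vF(x)=\sum_{i=0}^Kc_iF(x+2^iv)
\]
fixes all polynomials of total degree at most $K$.
\end{itemize}
\end{lemma}

It matters that the bound in (iv) does not depend on $K$. It implies that $\cR_vf-f\in\Sigma_B(\beta,10L)$ on any box $B$ where this function is defined.

\subsection{Exponential inequalities}

\begin{proposition}\label{prop:events}
There are events $\Omega_1\subset\Omega_0$ such that, for every $r>0$,
\begin{equation}\label{tails}
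\PP_f(\Omega_0^c)=O(n^{-r}),\qquad \E_f\big[J(\gamma_*)^q\one_{\Omega_0\setminus\Omega_1}\big]=O\big(\varphi_*^q\ln^{-r}n\big).
\end{equation}
On $\Omega_0$:
\begin{itemize}
\item[(a)] $\gamma_*$ is admissible;
\item[(b)] $|\hat D-D|\le1/\ell$ for all $(\gamma,W,a)$ with $a\mu(W)\ge\Lambda$.
\end{itemize}
On $\Omega_1$, in addition:
\begin{itemize}
\item[(c)] $\sup_{W_*}|p_*-f|\le\ell^5\varphi_*$;
\item[(d)] $|\hat D-D|\le1/\ell$ for all $(\gamma,W,a)$ with $a\mu(W)\ge\ell^5$;
\item[(e)] $\int_V\min\big(1,(f-p_\gamma^+)_+/M\big)\,d\mu\le\ell^2$ for every admissible $\gamma$;
\item[(f)] $\gamma_*$ is not refuted at any height.
\end{itemize}
\end{proposition}

\begin{proof}
$1^0$. \emph{The pilot.} Let $B$ be a cell of $\gamma_*$ and put $e_B=\sup_B|p_*-f|$. For each $m$-piece $Q$ of $B$ let
\[
\xi_Q=M\wedge\min\{f(X_i)-Y_i:\ i\in\cI_1,\ X_i\in Q\},
\]
with $\min\emptyset=\infty$, and let $\xi=\max_Q\xi_Q$. We claim that
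\begin{equation}\label{pilot}
e_B\le C\varphi_*+4\xi,\qquad \PP_f(\xi_Q>t)\le e^{-t\mu_1(Q)/M}\quad(t\ge0).
\end{equation}
The second bound holds because $\PP_f(f(X_i)-Y_i\le t\mid X_i)\ge t/M$ for $t\le M$. If some piece is empty, then $e_B\le M=\xi$.

Suppose no piece is empty. By Lemma \ref{lem:approx}(ii) and \eqref{oracle}, some $P_0\in\cP_\beta$ is within $C\varphi_*$ of $f$ on $B$. The criterion \eqref{crit} is then at most $C\varphi_*+\xi$ at $P_0$, and at most $C\varphi_*+\xi+1/n$ at $p_*$. On each piece $Q$, the number
\[
\max_{X_i\in Q}(Y_i-P_0(X_i))-\max_{X_i\in Q}(Y_i-p_*(X_i))
\]
lies between the smallest and the largest value of $p_*-P_0$ at the design points of $Q$. By continuity it is a value of $p_*-P_0$ on $Q$, and its modulus is at most $2(C\varphi_*+\xi)+1/n$. Lemma \ref{lem:approx}(i) now gives \eqref{pilot}.

Since $\mu_1(Q)\sim(\ell m^d\varphi_*)^{-1}$, we have $\E_f\exp(4\xi/(\ell^2\varphi_*))\le1+Cm^{2d}/\ell$. Therefore
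\begin{equation}\label{mgf}
\E_f\exp\big(e_B/(\ell^2\varphi_*)\big)\le2 .
\end{equation}

$2^0$. \emph{The distance statistic.} If $\zeta$ is Lipschitz, $t\ge0$ and $Y=tU$ with $U$ uniform, then
\[
\E[\zeta(Y)+Y\zeta'(Y)]=\zeta(t),
\]
because $\zeta(z)+z\zeta'(z)$ is the derivative of $z\zeta(z)$. Hence, given the first subsample, $\hat D$ is unbiased for $D$, whatever $p_\gamma$ is. Each summand is bounded by $1+M/a$. Given $X_i$, its second moment is at most $2+4M/a$, since $|\partial_z\zeta|\le1/a$ and $\partial_z\zeta$ vanishes outside an interval of length $2a$. Bernstein's inequality gives, in both designs,
\begin{equation}\label{bern}
\PP_f\big(|\hat D-D|>1/\ell\big)\le2\exp\big(-c\,a\mu(W)/\ell^2\big).
\end{equation}

$3^0$. \emph{The events.} Let $\Omega_0$ be the event that (b) holds and
\begin{equation}\label{sup}
\sup_V|p_*-f|\le\Lambda\varphi_* .
\end{equation}
There are $O(n)$ cells and $\Lambda/\ell^2\gg\ln n$, so \eqref{mgf} and \eqref{bern} give the first bound in \eqref{tails}.

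Under \eqref{sup}, condition (A1) holds for $\gamma_*$ because $Y_i\le f(X_i)$. For (A2), note that $|\Delta^\nu_{te_j}f|\le M|t|^\nu$ if $\nu<\beta_j$, and $|\Delta^\nu_{te_j}f|\le2^\nu L_j(\nu|t|)^{\beta_j}$ if $\nu\ge\beta_j$. Since $\gamma_{*j}\le\beta_j$, $|t|\le1$ and $2^\nu\nu^{\beta_j}=\ell^{o(1)}$, condition (A2) follows. This proves (a).

Let $\Omega_1$ be the part of $\Omega_0$ on which (c)--(f) hold. The box $W_*$ meets $O(\ln^dn)$ cells. So by \eqref{mgf} and \eqref{bern}, (c) and (d) fail with probability $O(\ln^{-r}n)$ for every $r$. The same is true of (e): given the first subsample, the probability that $\gamma$ satisfies (A1) is at most $\exp(-t)$, where $t$ is the integral in (e).

$4^0$. \emph{False refutations.} We show that each single test of $\gamma_*$ with height $a$ satisfies
\begin{equation}\label{false}
\PP_f(\text{the test refutes }\gamma_*,\ \Omega_0)\le4e^{-\ell^2}\min\big(1,(\Lambda\varphi_*/a)^q\big).
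\end{equation}
Consider a distance test with window $W$, and put $x=a/\varphi_*\ge\ell^7$. The quantity $aD(\gamma_*,W,a)$ is at most a deterministic convex combination of the $e_B$. By Jensen's inequality and \eqref{mgf}, $\PP_f(D>1/\ell)\le2e^{-x/\ell^3}$. By \eqref{bern}, the probability of refutation is at most
\[
2e^{-x/\ell^3}+2e^{-c\ell^3\ln x}\le4e^{-\ell^2}x^{-q}.
\]

Consider an emptiness test, and condition on a first subsample that satisfies \eqref{sup}. Then $p_*^-\le f\le p_*^+$ on $V$, and $\bar p_{\gamma'}\ge0$. So the expected number of points of the second subsample in the tested region is at least $\mathcal A(\gamma_*,\gamma')$. The region is therefore empty with probability at most $e^{-\mathcal A(\gamma_*,\gamma')}$, and \eqref{area} gives \eqref{false}.

Summing \eqref{false} over the tests shows that $\PP_f(\Omega_0\setminus\Omega_1)=O(\ln^{-r}n)$ for every $r$. On $\Omega_0$, the quantity $J(\gamma_*)^q$ is at most $(\Lambda\varphi_*)^q$ plus the sum of $a^q$ over the tests that refute $\gamma_*$. A second use of \eqref{false} gives the second bound in \eqref{tails}.
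\end{proof}

\subsection{From closeness in measure to closeness at a point}

This subsection is deterministic. Put $w_\gamma=(\ell n\varphi_\gamma)^{-1}$ and $\delta=\ell^{-1/(2d)}$. We call a candidate $\gamma$ \emph{$(a,w)$-accurate} if $D(\gamma,W,a)\le3/\ell$ for every window $W$ with $|W|\ge w$.

\begin{proposition}\label{prop:transfer}
Let $\gamma\in\Gamma_n$ and let $a\ge\varphi_*$ be a level.
\begin{itemize}
\item[(i)] Suppose that $\gamma$ is $(a,w_\gamma)$-accurate. Let $W_0$ be a box centred at $y$ whose $j$th side lies between $\eta_{*j}/2$ and $\eta_{*j}\ln n$. Then there is $v$, with $2^K|v_j|\le\eta_j(\gamma)$ for all $j$, such that
\[
|p_\gamma(x)-\cR_vf(x)|\le27a
\]
for $x=y$ and for all $x\in W_0$ outside an exceptional set. This set has relative measure $O(\delta)$ in $W_0$, both for Lebesgue measure and for $\mu$.
\item[(ii)] If $\gamma$ is $(a,w_\gamma\wedge w_{\gamma_*})$-accurate, then $|p_\gamma(y)-f(y)|\le Ca$.
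\end{itemize}
\end{proposition}

\begin{proof}
Write $p=p_\gamma$ and $\eta=\eta(\gamma)$. Call $x$ \emph{bad} if $|p(x)-f(x)|>3a$.

$1^0$. \emph{If $W$ is a window with $D(\gamma,W,a)\le3/\ell$, then its bad points have volume $O(m^d|W|/\ell)$.} In design (R) this is immediate. In design (G), tile $\R^d$ by half-open cubes of side $2ms_n$. Each $m$-piece of a cube inside $W$ contains a design point of $\cI_2$. Discard the cubes that are not contained both in $W$ and in a single cell; they cover a fraction $O(m/\ln n)$ of $W$. Discard also the cubes that contain a design point of $\cI_2$ with $|p-f|\ge a$. There are at most $3\mu(W)/\ell$ of these, so they have volume $O(m^d|W|/\ell)$.

On a remaining cube, $f$ is within $C\max_j(2ms_n)^{\beta_j}$ of an element of $\cP_\beta$, and this bound is $o(\varphi_*)$ by \eqref{resolve}. Lemma \ref{lem:approx}(i) then gives $|p-f|\le2a+o(\varphi_*)\le3a$ on the whole cube.

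$2^0$. \emph{Proof of (i).} Let $B_0$ be the box centred at $0$ whose $j$th side is the power of $2$ in $(2^{-K-1}\delta\eta_j,2^{-K}\delta\eta_j]$. Let $v$ be uniform on $B_0$. For $0\le i\le K$ the box $y+2^iB_0$ is a window, and its volume is at least $(2^{-K-1}\delta)^d/(n\varphi_\gamma)\ge w_\gamma$. By $1^0$, the point $y+2^iv$ is bad with probability $O(m^d/\ell)$.

Let $\pi$ be the average of the normalized restrictions of Lebesgue measure and of $\mu$ to $W_0$. Let $x$ have law $\pi$ and be independent of $v$. If $t_j$ are the sides of $W_0$, then every box $B$ with sides $h_j\ge s_n$ satisfies
\begin{equation}\label{pibox}
\pi(B)\le C\prod_j\min(1,h_j/t_j).
\end{equation}
Let $W$ be the smallest window that contains $W_0+2^iB_0$. The point $x+2^iv$ has density $\pi(\,\cdot-2^iB_0)/|2^iB_0|$, and this is at most $C/|W|$ by \eqref{pibox}. Since $|W|\ge w_\gamma$, this point too is bad with probability $O(m^d/\ell)$.

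The points $y+2^iv$ lie in the cell of $y$. The points $x+2^iv$ lie in the cell of $x$, unless for some $j$ the coordinate $x_j$ is within $\delta\eta_j$ of the set $y_j+(\mathbb Z+\frac12)\eta_j$. This cannot happen if $t_j\le\eta_j/2$. Otherwise $W_0$ meets $O(t_j/\eta_j)$ such slabs, and by \eqref{pibox} they have total probability $O(\delta)$.

Now $(K+1)m^d/\ell=o(\delta)$. By Fubini's theorem and Markov's inequality, we can fix $v$ so that the following holds for $x=y$ and for all $x$ outside a set of $\pi$-measure $O(\delta)$: the points $x+2^iv$, $0\le i\le K$, lie in the cell of $x$ and none of them is bad. For such $x$, Lemma \ref{lem:approx}(iv) gives $p(x)=\cR_vp(x)$. Hence $|p(x)-\cR_vf(x)|\le9\cdot3a$.

$3^0$. \emph{Proof of (ii).} Apply (i) to the window $W_0$ with sides in $(\eta_{*j}/2,\eta_{*j}]$. Its volume is at least $w_{\gamma_*}$, so $1^0$ applies to it. Thus $F=\cR_vf-f$ satisfies $|F|\le30a$ outside a fraction $o(1)$ of $W_0$, and in particular at some point of each $m_\beta$-piece. Since $F\in\Sigma_{W_0}(\beta,10L)$, Lemma \ref{lem:approx}(ii) gives $|F(y)|\le60a+C\varphi_*$. Finally, $|p(y)-f(y)|\le|F(y)|+27a$.
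\end{proof}

\subsection{The error of the selected pilot}

\begin{proposition}\label{prop:error}
\begin{itemize}
\item[(i)] On $\Omega_0$ we have $|\hat f-f(y)|\le\Lambda^2J(\gamma_*)$.
\item[(ii)] On $\Omega_1\cap\{\varphi_{\hat\gamma}\ge e^{-\ell^2}\varphi_*\}$ we have $|\hat f-f(y)|\le C\ell^9\varphi_*$.
\item[(iii)] For every $\ve>0$ and all large $n$, we have on $\Omega_1\cap\{\varphi_{\hat\gamma}<e^{-\ell^2}\varphi_*\}$
\[
-\ve\,\omega\le\hat f-f(y)\le\big(C^*(\beta,L,\sigma)+\ve\big)\,\omega .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Since $\hat f$ lies between $p_{\hat\gamma}(y)$ and $f(y)$, any bound on the error of $p_{\hat\gamma}(y)$ applies to $\hat f$. Put $J=J(\gamma_*)$. On $\Omega_0$ we have $J(\hat\gamma)\le J<\infty$. So $\hat\gamma$ is admissible, it is not refuted at any height above $J$, and $\ell^7(\varphi_{\hat\gamma}\vee\varphi_*)\le J$.

(i) If $\Lambda J>1/2$, it is enough to note that $|\hat f-f(y)|\le\ln n$. Otherwise take the level $a\in[\Lambda J,2\Lambda J)$. Every window with $|W|\ge w_{\hat\gamma}\wedge w_{\gamma_*}$ satisfies
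\[
a\mu(W)\ge\Lambda\ell^6/2\ge\Lambda\vee\ell^5\ln(a/\varphi_{\hat\gamma}).
\]
The distance test gives $\hat D\le2/\ell$ on these windows, and (b) gives $D\le3/\ell$. Proposition \ref{prop:transfer}(ii) bounds the error by $C\Lambda J$.

(ii) On $\Omega_1$ we have $J=\ell^7\varphi_*$, and hence $\varphi_{\hat\gamma}\le\varphi_*$. From now on $a$ is the level in $[\ell^9\varphi_*,2\ell^9\varphi_*)$. Under the assumption of (ii), $\ln(a/\varphi_{\hat\gamma})\le2\ell^2$. Every window with $|W|\ge w_{\gamma_*}$ satisfies $a\mu(W)\ge\ell^8/2\ge\ell^5\ln(a/\varphi_{\hat\gamma})$. We conclude as in (i), using (d) in place of (b).

(iii) Suppose that the bound fails for infinitely many $n$. For these $n$ choose $f_n\in\HH_\sigma(\beta,L,M)$ and an outcome in the stated event for which it fails, and write $p=p_{\hat\gamma}$. We pass to subsequences freely. Note that
\begin{equation}\label{negl}
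\Lambda^2\varphi_{\hat\gamma}+\ell^5\varphi_*+a=o(\omega).
\end{equation}

$1^0$. \emph{The limiting smoothness.} Since $\theta(\hat\gamma)\ge\theta(\gamma_*)$, the numbers $1/\hat\gamma_j$ are bounded. So we may assume that $\hat\gamma\to\gamma\in(0,\infty]^d$. Put
\[
S=\{j:\gamma_j>\beta_j\},\qquad \tau=\theta(\gamma)-\theta(\beta)\ge0 .
\]
If $S$ is empty, then $\tau=0$. Otherwise, for $0<t<1$, consider the vector with reciprocal coordinates $(1-t)/\gamma_j+t/\beta_j$. Its coordinates outside $S$ are at most those of $\beta$. It belongs to $\cB$, because the constraints that define $\cB$ are linear in the reciprocal coordinates, and every candidate satisfies their non-strict form. Letting $t\to0$ gives $\tau\le\tau_S(\beta)$.

$2^0$. \emph{Rescaling.} Put $h_j=\omega^{1/\beta_j}$, $H(u)=y+(h_1u_1,\dots,h_du_d)$ and
\[
\psi_n=\omega^{-1}(p-f_n)\circ H .
\]
We have $n\omega\prod_jh_j=\ln n$. Let $\lambda_n$ be the image of $(\omega/\ln n)\mu$ under $H^{-1}$. It converges vaguely to Lebesgue measure.

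Let $R_n=\ln\ell$ and $W_0=H([-R_n,R_n]^d)$. Since $h_j\asymp\eta_{*j}(\ln n)^{\theta/\beta_j}$ and $\theta<\beta_j$, the box $W_0$ is of the kind allowed in Proposition \ref{prop:transfer}(i), and $W_0\subset W_*$.

Put $x=a/\varphi_{\hat\gamma}\ge\ell^9$. Every window with $|W|\ge w_{\hat\gamma}$ satisfies $a\mu(W)\ge x/(2\ell)\ge\ell^5\ln x$. By the distance test and (d), $\hat\gamma$ is $(a,w_{\hat\gamma})$-accurate. Take $v$ from Proposition \ref{prop:transfer}(i) and put
\[
F_n=\omega^{-1}(\cR_vf_n-f_n)\circ H\in\Sigma_{[-R_n,R_n]^d}(\beta,10L).
\]
Since $a=o(\omega)$ and $R_n^d\delta\to0$,
\begin{equation}\label{close}
\psi_n-F_n\to0\quad\text{at }0,\text{ and in measure on }[-R_n,R_n]^d\text{ for both Lebesgue measure and }\lambda_n .
\end{equation}

$3^0$. \emph{Two integral bounds.} For every cube $B$ and every $N>0$,
\begin{equation}\label{ints}
\limsup_n\int_B\big((\psi_n)_+\wedge N\big)\,d\lambda_n\le q\sigma\tau,\qquad \lim_n\int_B\big((\psi_n)_-\wedge N\big)\,d\lambda_n=0 .
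\end{equation}
The second bound follows from (e), \eqref{negl} and $\ell^2=o(\ln n)$.

For the first, (c) gives $f_n\le\bar p_*\le f_n+2\ell^5\varphi_*$ on $W_*$. So no observation in $W_*$ lies above $\bar p_*$. Since $\hat\gamma$ is not refuted at the height $\Lambda\varphi_*>J$, the emptiness test gives
\[
\mathcal A(\hat\gamma,\gamma_*)\le q\ln(\varphi_*/\varphi_{\hat\gamma})+\ell^2=(q\tau+o(1))\ln n .
\]
The integrand in \eqref{area} is nondecreasing in the value of $p$, so we may replace $p$ by $p\wedge(f_n+N\omega)$. The class $\HH(\beta,L,M)$ is equicontinuous, so $f_n\le\sigma+o(1)$ on $H(B)$. By \eqref{negl}, the integrand at $H(u)$ is then at least
\[
\frac{\omega}{\sigma+o(1)}\big((\psi_n(u))_+\wedge N-o(1)\big),
\]
uniformly in $u\in B$. This proves \eqref{ints}.

$4^0$. \emph{Passage to the limit.} Take $B=[-1,1]^d$ and a large fixed $N$. By \eqref{ints} and \eqref{close}, each $m_\beta$-piece of $B$ contains a point where $|F_n|\le N+1$. By Lemma \ref{lem:approx}(ii) and (iii), we may assume that $F_n$ converges locally uniformly to a continuous function $\psi$. Then \eqref{close} and \eqref{ints} give
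\[
\psi_n(0)\to\psi(0),\qquad \psi\ge0,\qquad \int_{\R^d}\psi\le q\sigma\tau .
\]
If $\tau=0$, then $\psi=0$ and we have a contradiction. So let $\tau>0$, in which case $S$ is nonempty.

By Lemma \ref{lem:approx}(iii), we may assume that $\omega^{-1}f_n\circ H-P_n\to F\in\Sigma(\beta,L)$ locally uniformly, with $P_n\in\cP_\beta$. Then $\omega^{-1}p\circ H-P_n$ converges to $G=F+\psi$ locally in Lebesgue measure.

Let $j\in S$ and let $\nu$ be the least integer larger than $\beta_j$. For large $n$ we have $\beta_j<\hat\gamma_j\le k$, so (A2) applies with this $\nu$. Also $\Delta_{te_j}^\nu P_n=0$. Thus, for each fixed $t$ and locally uniformly,
\[
\big|\Delta^\nu_{te_j}(\omega^{-1}p\circ H-P_n)\big|\le\omega^{-1}\Lambda^2\big(|th_j|^{\hat\gamma_j\wedge\nu}+\varphi_{\hat\gamma}\big)\to0,
\]
by \eqref{negl} and because $\gamma_j\wedge\nu>\beta_j$. Hence $\Delta^\nu_{te_j}G=0$ almost everywhere, and everywhere by continuity. So $G$ is a polynomial of degree less than $\nu$ in $x_j$. This holds for every $j\in S$, so $G$ is a polynomial in $x_S$.

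By Definition \ref{def:kappa}, the dilation \eqref{dilation} and $1^0$,
\[
0\le\psi(0)\le\kappa_S(\beta,L)(q\sigma\tau)^\theta\le C^*(\beta,L,\sigma).
\]
This contradicts the choice of $f_n$.
\end{proof}

\subsection{Proof of Theorem \ref{th:upper}}

By Proposition \ref{prop:error}(i) and \eqref{tails},
\begin{equation}\label{outside}
\E_f|\hat f-f(y)|^q\one_{\Omega_1^c}\le(\ln n)^q\,\PP_f(\Omega_0^c)+\Lambda^{2q}\,\E_f\big[J(\gamma_*)^q\one_{\Omega_0\setminus\Omega_1}\big]=o(\varphi_*^q).
\end{equation}
Together with parts (ii) and (iii) of that proposition, this gives
\[
\limsup_n\omega^{-q}R_{n,q}[\hat f,\HH_\sigma(\beta,L,M)]\le C^*(\beta,L,\sigma)^q,\qquad \E_f(f(y)-\hat f)_+^q=o(\omega^q).
\]
If $b=\infty$, then $\hat f^*=\hat f$. If $b<\infty$ and $\beta\ne\bb$, then $|\hat f^*-\hat f|\le\Lambda\varphi_\bb=o(\omega)$. In both cases the same bounds hold for $\hat f^*$.

Let $b<\infty$ and $\beta=\bb$, so that $\gamma_*=\bb$. The projection on an interval is a contraction, so
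\[
|\hat f^*-f(y)|\le|\check p(y)-f(y)|+\big(|\hat f-f(y)|-\Lambda\varphi_\bb\big)_+ .
\]
Every candidate has $\varphi_\gamma\ge\varphi_\bb$. So by Proposition \ref{prop:error}(ii) the last term vanishes on $\Omega_1$, and by \eqref{outside} its $q$th moment is $o(\varphi_\bb^q)$. The bound \eqref{pilot} applies to $\check p$ with $\mu_1+\mu$ in place of $\mu_1$, and now $m$ is fixed. Hence $\E_f|\check p(y)-f(y)|^q=O(\varphi_\bb^q)$. This proves the last assertion, and also the first two for $\beta=\bb$, where $C^*=0$.

These bounds show that $\hat f^*$ is nearly adaptive. Theorem \ref{th:lower} therefore turns the upper limit into a limit. \qed

\section{Proof of the lower bound}\label{s:lower}

A feasible pair need not be bounded, so we first localize it at almost no cost in $L$.

\begin{lemma}\label{lem:cut}
Fix $\beta$, $L$ and $\ve>0$. There are boxes $B_1,\dots,B_N\subset[0,1]^d$ and smooth functions $\chi_i:\R^d\to[0,1]$, supported in $B_i$ and equal to $1$ at $y$, with the following property. For every smooth $F\in\Sigma(\beta,L)$ there are $P_i\in\cP_\beta$ such that $|F-P_i|\le1$ on $B_i$ and
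\[
\widetilde F=\frac1N\sum_{i=1}^N\chi_i\,(F-P_i)\quad\text{satisfies}\quad \widetilde F\in\Sigma(\beta,(1+\ve)L),\qquad\|\widetilde F\|_\beta\le\ve .
\]
\end{lemma}

\paragraph{Proof of Theorem \ref{th:lower}.}
Write $\theta=\theta(\beta)$. Fix a set $S$ and a vector $\gamma\in\cB$ with $\gamma_j\le\beta_j$ for $j\notin S$ and $\tau=\theta(\gamma)-\theta>0$. Fix an $S$-feasible pair $(F,G)$ such that $\psi=G-F$ has $\psi(0)>0$. It is enough to bound the lower limit from below by $[\psi(0)(q\sigma\tau)^\theta]^q$.

The set $\Sigma(\beta,L)$ is convex and translation invariant, and it is closed by Lemma \ref{lem:approx}(iii). So convolution with a smooth, compactly supported probability density preserves feasibility, and it changes $\psi(0)$ as little as we wish. We may thus assume that $F$ and $G$ are smooth. Since $\psi$ is then the convolution of an integrable function with such a density, all its derivatives are bounded.

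$1^0$. \emph{The hypotheses.} Take $\ve\in(0,1)$ with $\sigma-2\ve\ge A$, and put
\[
c=\frac{1-\ve}{1+\ve}\,q\tau(\sigma-2\ve),\qquad \omega=\Big(\frac{c\ln n}n\Big)^\theta,\qquad h_j=\omega^{1/\beta_j}.
\]
For a point $z$ to be chosen, let $F_n(x)=\omega F\big(((x_j-z_j)/h_j)_j\big)$, and define $G_n$ and $\Psi_n$ from $G$ and $\psi$ in the same way. Then $F_n\in\Sigma(\beta,L)$ and $n\int\Psi_n\le c\ln n$.

In design (R) take $z=y$. The variance of $\sum_i\Psi_n(X_i)$ is $O(\omega\ln n)$, so the event
\[
\mathcal E=\Big\{\sum_{i=1}^n\Psi_n(X_i)\le(1+\ve)c\ln n\Big\}
\]
has probability tending to one. In design (G), the average of $\sum_i\Psi_n(X_i)$ over $z\in y+[0,s_n)^d$ is at most $n\int\Psi_n$. So we can choose $z$ in this cube for which $\mathcal E$ holds, and then $(y_j-z_j)/h_j\to0$ by \eqref{resolve}. In both designs, $\Psi_n(y)\sim\omega\psi(0)$.

Apply Lemma \ref{lem:cut} to $F_n$, put $\bar\chi=N^{-1}\sum_i\chi_i$, and define
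\[
f_1=\sigma-\ve+\frac{\widetilde F_n}{1+\ve},\qquad f_0=f_1+\frac{\bar\chi\,\Psi_n}{1+\ve}.
\]
Then $f_1\in\HH(\beta,L,M)$ and $\sigma-2\ve\le f_1\le\sigma$. So $f_1$ lies in the class of the theorem. Also $f_0\ge f_1$, and
\[
\Delta:=f_0(y)-f_1(y)\sim\omega\psi(0)/(1+\ve).
\]

$2^0$. \emph{We have $f_0\in\HH(\gamma,L',M',A)$, with $L'$ and $M'$ independent of $n$.} For the blocks in $S$, write
\[
f_0=\sigma-\ve+\frac1{N(1+\ve)}\sum_i\chi_i\,(G_n-P_i).
\]
Each $G_n-P_i$ is a polynomial of fixed degree in $x_S$, and it is bounded by $1+\|\Psi_n\|_\infty$ on the fixed box $B_i$. So every derivative of $f_0$ in $x_S$ is bounded uniformly in $n$.

For a block $I$ outside $S$, every multi-index $p$ supported in $I$ satisfies $\|\partial^p(\bar\chi\Psi_n)\|_\infty\le C_p\,\omega^{1-|p|/\beta_I}$. Hence $\bar\chi\Psi_n$ satisfies \eqref{taylor} in this block with a fixed constant: use Taylor's formula when $|v|_\beta\le\omega$, and bound each term separately when $|v|_\beta>\omega$. So $f_0$ has smoothness $\beta_I$ in this block with fixed constants, and therefore also smoothness $\gamma_I\le\beta_I$.

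$3^0$. \emph{Change of measure.} Since $f_1\le f_0$, we have $\PP_{f_1}\ll\PP_{f_0}$. On $\mathcal E$,
\[
\frac{d\PP_{f_1}}{d\PP_{f_0}}\le\prod_{i=1}^n\frac{f_0(X_i)}{f_1(X_i)}\le\exp\Big(\frac{\sum_i\Psi_n(X_i)}{\sigma-2\ve}\Big)\le n^{(1-\ve)q\tau}.
\]
Since $\tilde f$ is nearly adaptive, $2^0$ and Markov's inequality give
\[
\PP_{f_0}\big(|\tilde f-f_0(y)|>\ve\Delta\big)\le n^{-q\tau+o(1)} .
\]
So the probability of the same event under $\PP_{f_1}$ tends to zero. With $\PP_{f_1}$-probability tending to one, we therefore have $\tilde f-f_1(y)\ge(1-\ve)\Delta$. The lower limit in the theorem is thus at least
\[
\Big[\frac{1-\ve}{1+\ve}\,\psi(0)\,c^\theta\Big]^q .
\]
It remains to let $\ve\to0$. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:approx}}

(i) The Markov inequality for polynomials gives $\sup_B|\partial_jP|\le2K^2h_j^{-1}\sup_B|P|$. So the oscillation of $P$ on each piece is at most $\frac12\sup_B|P|$. Apply this to a piece whose closure contains a maximum point of $|P|$.

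(ii) For each block $I$, let $\Pi_I$ be Lagrange interpolation in the variables of $I$ by polynomials of degree less than $\beta_I$. We use a fixed unisolvent set of nodes in the open unit cube, mapped affinely to $B$. These operators commute and have sup-norms bounded independently of $B$. By \eqref{taylor}, $\sup_B|F-\Pi_IF|\le C\max_jh_j^{\beta_j}$. Numbering the blocks $1,\dots,r$, we have
\[
F-\Pi_1\cdots\Pi_rF=\sum_{i=1}^r\Pi_1\cdots\Pi_{i-1}(F-\Pi_iF).
\]
So $P=\Pi_1\cdots\Pi_rF\in\cP_\beta$ satisfies the first bound. The second follows by applying (i) to $P$.

(iii) By (ii), choose $P_n$ so that $F_n-P_n$ is uniformly bounded on $[-1,1]^d$. Apply (ii) on a larger cube, and use that all norms on $\cP_\beta$ are equivalent. This shows that $F_n-P_n$ is uniformly bounded on that cube too. By \eqref{taylor}, the polynomials $T_{x,I}$ of $F_n-P_n$ then have locally uniformly bounded coefficients. So the functions $F_n-P_n$ are locally equicontinuous in each block, and hence jointly. The Arzel\`a--Ascoli theorem gives a convergent subsequence. For fixed $x$ and $I$, a further subsequence of the $T_{x,I}$ converges, so \eqref{taylor} passes to the limit.

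(iv) Define the $c_i$ by
\[
\sum_{i=0}^Kc_iz^i=\prod_{\nu=1}^K\frac{2^\nu-z}{2^\nu-1}.
\]
Then $\sum_ic_i=1$, and $\sum_ic_i2^{i\nu}=0$ for $1\le\nu\le K$. Applied to the polynomial $t\mapsto P(x+tv)$, this gives $\cR_vP=P$. Finally, $\sum_i|c_i|\le\prod_{\nu\ge1}\frac{2^\nu+1}{2^\nu-1}<9$. \qed

\subsection{Proof of Lemma \ref{lem:cut}}

Fix a smooth $\chi:\R^d\to[0,1]$ that equals $1$ on $[-1,1]^d$ and is supported in $[-2,2]^d$. For $0<\rho\le1$, put
\[
\chi_\rho(x)=\chi\big(((x_j-y_j)\rho^{-1/\beta_j})_j\big),\qquad B_\rho=\{x:|x_j-y_j|\le4\rho^{1/\beta_j}\text{ for all }j\}.
\]
Choose $P_\rho\in\cP_\beta$ with $|F-P_\rho|\le C\rho$ on $B_\rho$, and let $F_\rho=\chi_\rho(F-P_\rho)$.

Fix $x$, a block $I$ and $v\in E_I$, and put $t=|v|_\beta$. Let $r_\rho$ be the Taylor remainder of $F_\rho$ in \eqref{taylor}. We claim that, for some $c>0$,
\begin{equation}\label{cutbounds}
\|F_\rho\|_\beta\le C\rho^c,\qquad |r_\rho|\le Ct\min\big(1,(\rho/t)^c\big).
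\end{equation}
By the dilation \eqref{dilation}, it is enough to take $\rho=1$ and $y=0$. Then $F-P_\rho$ is bounded on $[-4,4]^d$. By \eqref{taylor}, its derivatives that enter $\|\cdot\|_\beta$ are bounded on $[-3,3]^d$. This gives the first bound. For $t\le1$, the second bound follows on multiplying \eqref{taylor} by $\chi(x+v)$ and expanding $\chi$. For $t>1$, it follows because $F_\rho$ is bounded and its Taylor polynomial has bounded coefficients and degree less than $\beta_I$.

Now take $\rho_i=2^{-i}\rho_0$ for $1\le i\le N$. By \eqref{cutbounds}, the indices with $\rho_i\le t$ contribute at most $Ct$ to $\sum_i|r_{\rho_i}|$. For an index with $\rho_i>t$ there are three cases.
\begin{itemize}
\item Both $x$ and $x+v$ lie in the open box $\{x':|x'_j-y_j|<\rho_i^{1/\beta_j}\text{ for all }j\}$, where $\chi_{\rho_i}=1$. Then $r_{\rho_i}$ is the remainder of $F$, so $|r_{\rho_i}|\le L_It$.
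\item Both lie outside the support of $\chi_{\rho_i}$. Then $r_{\rho_i}=0$.
\item Otherwise $\rho_i\asymp|x-y|_\beta+t$. This holds for a bounded number of indices, and each of them contributes at most $Ct$.
\end{itemize}
So the remainder of $\widetilde F=N^{-1}\sum_iF_{\rho_i}$ is at most $(L_I+C/N)t$, where $C$ does not depend on $F$, $N$ or $\rho_0$. Choose $N$ large, and then $\rho_0$ small. \qed

\subsection{Proof of Proposition \ref{prop:explicit}}

Let $(F,G)$ be $S$-feasible and put $\psi=G-F$.

(i) Positivity follows by taking $G=0$ and $-F$ a small smooth bump. For finiteness, take $K$ at least the degree of $G$ in $x_S$, and let $v\in E_S$. Then $\cR_vG=G$, so
\[
\psi-\cR_v\psi=\cR_vF-F\in\Sigma(\beta,10L).
\]
This function has $L_1$ norm at most $10$. By Lemma \ref{lem:approx}(ii), it is bounded on $[-1,1]^d$ by a constant that depends only on $\beta$ and $L$. As $|v|\to\infty$ it converges to $\psi$ in $L_1([-1,1]^d)$. So the continuous function $\psi$ obeys the same bound.

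(ii) Put $\Phi(u)=\sum_jL_j|u_j|^{\beta_j}$. The class $\Sigma(\beta,L)$ now consists of the $F$ with $|F(x+u)-F(x)|\le\Phi(u)$ for all $x$ and $u$. For fixed $u$, the difference $G(x+u)-G(x)$ is a polynomial in $x_S$, and its modulus exceeds $\Phi(u)$ by at most an integrable function of $x$. By Fubini's theorem and continuity, it does not depend on $x_S$ and is bounded by $\Phi(u)$.

It follows that $G(u_S)-G(0)$ is a linear function $l(u_S)$, and that $G(u)-G(u_S)\ge-\Phi(u-u_S)$. Therefore
\[
\psi(u)\ge\big(\psi(0)+l(u_S)-\Phi(u)-\Phi(u-u_S)\big)_+ .
\]
Average this bound over $u$ and $-u$, use the convexity of the positive part, and integrate. With $\delta=\psi(0)$, $\lambda_j=L_j$ for $j\in S$ and $\lambda_j=2L_j$ for $j\notin S$, we get
\[
1\ge\int_{\R^d}\Big(\delta-\sum_j\lambda_j|u_j|^{\beta_j}\Big)_+du=\frac{\delta^{1/\theta(\beta)}}{\Gamma(2+\sum_j1/\beta_j)}\prod_{j=1}^d\frac{2\,\Gamma(1+1/\beta_j)}{\lambda_j^{1/\beta_j}} .
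\]
The last step is Dirichlet's integral. The bound is attained by $G(u)=-\Phi(u-u_S)$ and $F=\min(G,\Phi-\delta)$, with $\delta$ chosen so that the integral equals $1$.

(iii) Here $\Sigma(2,L)$ is the set of $F$ with $|F''|\le2L$ in the sense of distributions. The argument of (ii), applied to second differences, shows that $G''$ is a constant in $[-2L,2L]$. So for some $s\in[0,1]$,
\[
-4L(1-s)\le\psi''\le4Ls .
\]
The function $\psi$ is nonnegative and integrable with bounded second derivative, so it attains its maximum $\delta$. After a translation we may assume that it does so at $0$. If $\delta>0$, then $\psi$ is neither convex nor concave, so $0<s<1$.

Define $w>0$ by $\delta=2Ls(1-s)w^2$. Let $\psi^*$ be the even $C^1$ function equal to $\delta-2L(1-s)x^2$ on $[0,sw]$, to $2Ls(w-x)^2$ on $[sw,w]$, and to $0$ beyond $w$. The difference $\psi-\psi^*$ is convex on $[0,sw]$, and it vanishes at $0$ together with its derivative. It is concave on $[sw,w]$ and nonnegative at both ends of that interval. The same holds on the negative axis, so $\psi\ge\psi^*$. Hence
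\[
1\ge\Big(\int\psi^*\Big)^2=\frac{2\delta^3}{9L}\cdot\frac{(1+s)^2}{s(1-s)}\ge\frac{16\,\delta^3}{9L}.
\]
Equality holds for $s=1/3$, $\delta^3=9L/16$, $G(x)=-Lx^2/3$ and $F=G-\psi^*$. \qed

\begin{thebibliography}{99}

\bibitem{Bir} L. Birg\'e. Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006), 273--325.

\bibitem{But} C. Butucea. Exact adaptive pointwise estimation on Sobolev classes of densities. \emph{ESAIM Probab. Stat.} 5 (2001), 1--31.

\bibitem{CaL} T. T. Cai and M. G. Low. On adaptive estimation of linear functionals. \emph{Ann. Statist.} 33 (2005), 2311--2343.

\bibitem{Chi} M. Chichignoud. Minimax and minimax adaptive estimation in multiplicative regression: locally Bayesian approach. \emph{Probab. Theory Related Fields} 153 (2012), 543--586. arXiv:1006.0024.

\bibitem{CL} M. Chichignoud and J. Lederer. A robust, adaptive M-estimator for pointwise estimation in heteroscedastic regression. \emph{Bernoulli} 20 (2014), 1560--1599.

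\bibitem{Don} D. L. Donoho. Statistical estimation and optimal recovery. \emph{Ann. Statist.} 22 (1994), 238--270.

\bibitem{GL} A. Goldenshluger and O. Lepski. Universal pointwise selection rule in multivariate function estimation. \emph{Bernoulli} 14 (2008), 1150--1190.

\bibitem{JMR} M. Jirak, A. Meister and M. Rei\ss. Adaptive function estimation in nonparametric regression with one-sided errors. \emph{Ann. Statist.} 42 (2014), 1970--2002.

\bibitem{KT} J. Klemel\"a and A. B. Tsybakov. Sharp adaptive estimation of linear functionals. \emph{Ann. Statist.} 29 (2001), 1567--1600.

\bibitem{Klu} N. Klutchnikoff. Pointwise adaptive estimation of a multivariate function. \emph{Math. Methods Statist.} 23 (2014), 132--150.

\bibitem{KST} A. P. Korostelev, L. Simar and A. B. Tsybakov. Efficient estimation of monotone boundaries. \emph{Ann. Statist.} 23 (1995), 476--489.

\bibitem{Lep90} O. V. Lepski. On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35 (1991), 454--466.

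\bibitem{Lep15} O. V. Lepski. Adaptive estimation over anisotropic functional classes via oracle approach. \emph{Ann. Statist.} 43 (2015), 1178--1242. arXiv:1405.4504.

\bibitem{LS} O. V. Lepski and V. G. Spokoiny. Optimal pointwise adaptive methods in nonparametric estimation. \emph{Ann. Statist.} 25 (1997), 2512--2546.

\bibitem{RS} M. Rei\ss{} and L. Selk. Efficient estimation of functionals in nonparametric boundary models. \emph{Bernoulli} 23 (2017), 1022--1055.

\bibitem{STM} L. Selk, C. Tillier and O. Marigliano. Multivariate boundary regression models. \emph{Scand. J. Stat.} 49 (2022). arXiv:2004.09881.

\bibitem{Tsy} A. B. Tsybakov. Pointwise and sup-norm sharp adaptive estimation of functions on the Sobolev classes. \emph{Ann. Statist.} 26 (1998), 2420--2469.

\end{thebibliography}

\end{document}
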